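\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short proof for edge-antipodal polytopes]{A short proof of the vertex bound for edge-antipodal and subequilateral polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swanepoel proved that for $d\geq 2$ an edge-antipodal $d$-polytope, and hence a subequilateral one, has at most $(\frac d2+1)^d$ vertices.
We give a short elementary proof that uses neither the Brunn--Minkowski inequality nor a norm.
One extremal choice shows that the copies of the polytope shrunk towards its vertices by the factor $2/(d+2)$ do not overlap, and the bound follows by comparing volumes.
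By a separate and somewhat longer argument we also lower the bound to $2\cdot d!$.
\end{abstract}

\maketitle

\section{Notation}
Throughout, $d\geq 2$ and $P$ is a \emph{$d$-polytope}, that is, the convex hull of a finite subset of $\R^d$, with nonempty interior.
Its vertex set is $V$, and $\card{V}$ is the number of vertices.
Two vertices are \emph{adjacent} if the segment between them is an edge of $P$.
We write $o$ for the origin, and $\conv$, $\inter$ and $\vol$ for convex hull, interior and volume.
Sets \emph{do not overlap} if their interiors are pairwise disjoint.
General facts on polytopes can be found in \cite{Grunbaum}.

\section{Introduction}

\subsection{Edge-antipodal polytopes}
Two vertices $x$ and $z$ of $P$ are \emph{antipodal} if they lie on distinct parallel supporting hyperplanes of $P$.
Equivalently, there is an affine function $f$ with
\begin{equation}\label{anti}
f(x)=0,\qquad f(z)=1,\qquad 0\leq f\leq 1\text{ on }P.
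\end{equation}
Danzer and Gr\"unbaum \cite{DG} showed that $\card{V}\leq 2^d$ if all pairs of vertices are antipodal, by observing that the sets $\frac12(x+P)$, $x\in V$, lie in $P$ and do not overlap.

Following Talata \cite{Talata}, we call $P$ \emph{edge-antipodal} if all pairs of adjacent vertices are antipodal.
For $d=3$ such a polytope has at most $12$ vertices by Csik\'os \cite{Csikos}, and in fact at most $8$ by K.~Bezdek, Bisztriczky and B\"or\"oczky \cite{BBB}.
P\'or showed that some bound exists in every dimension (see \cite{Sw}), and Swanepoel found an explicit one.

\begin{theorem}[Swanepoel \cite{Sw}]\label{th1}
For $d\geq 2$, an edge-antipodal $d$-polytope has at most $(\frac d2+1)^d$ vertices.
\end{theorem}

The purpose of this note is to give a simpler proof, which takes up Section~\ref{s3}.
The original proof, the only one we know of, passes to the norm with unit ball $P-P$.
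It bounds the distance between two vertices from below by estimates at two facets of the convex hull of the remaining vertices, and then applies the Brunn--Minkowski inequality to a union of balls.
We work directly with the functions in \eqref{anti}.
One of them, read off from an extremal linear combination, already separates two given shrunken copies of $P$.
Section~\ref{s41} records what the two proofs have in common.

Theorem~\ref{th1} is quoted as the known bound for general $d$ in \cite{MMNST}.
In Section~\ref{s42} we add the following improvement, which we have not found in the literature.
It plays no part in Section~\ref{s3}.

\begin{theorem}\label{th2}
For $d\geq 2$, an edge-antipodal $d$-polytope has at most $2\cdot d!$ vertices.
\end{theorem}

\subsection{Subequilateral polytopes}
Given a norm on $\R^d$, the polytope $P$ is \emph{subequilateral} if every edge is as long as the diameter of $P$ \cite{Sw}.
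The metric form of Theorem~\ref{th1} follows by a standard observation.

\begin{theorem}[Swanepoel \cite{Sw}]\label{th3}
For $d\geq 2$, a $d$-polytope that is subequilateral in some norm has at most $(\frac d2+1)^d$ vertices.
\end{theorem}

\begin{proof}
Scale the diameter to $1$.
For an edge $xz$, take a linear functional $\varphi$ of norm $1$ with $\varphi(z-x)=1$, and put $f(p)=\varphi(p-x)$.
For $p\in P$ we have $f(p)\leq 1$ and $1-f(p)=\varphi(z-p)\leq 1$, so \eqref{anti} holds.
Thus $P$ is edge-antipodal and Theorem~\ref{th1} applies.
\end{proof}

\section{Separating the vertices}\label{s3}
We use a familiar property of all polytopes: if $x$ and $y$ are distinct nonadjacent vertices, then
\begin{equation}\label{nonedge}
(1-t)x+ty\in\conv(V\setminus\{x,y\})\quad\text{for some }0<t<1.
\end{equation}
Indeed, if the line $xy$ missed this convex hull, some hyperplane through the line would have all other vertices strictly on one side, and $xy$ would be an edge.
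A common point lies strictly between $x$ and $y$ because these are vertices.

\begin{lemma}\label{l1}
For any two distinct vertices $x,y$ of an edge-antipodal $d$-polytope $P$ there is an affine function $f$ with $0\leq f\leq 1$ on $P$ and $\abs{f(y)-f(x)}\geq 2/d$.
\end{lemma}

\begin{proof}
For adjacent vertices use \eqref{anti} and $d\geq2$.
Otherwise, by symmetry we may assume that $t\leq 1/2$ in \eqref{nonedge}, and by translation that $x=o$.
Among all representations
\[ y=\sum_{v\in V\setminus\{o\}}a_v v,\qquad a_v\geq 0, \]
choose one that maximizes $\sum a_v$ and has at most $d$ nonzero coefficients.
(The admissible vectors $(a_v)$ form a nonempty polyhedron, which is bounded because some linear function is positive on $V\setminus\{o\}$.
The maximum is attained at a vertex of this polyhedron, where the $v$ with $a_v>0$ are linearly independent.)

Dividing \eqref{nonedge} by $t$ gives a representation with sum $1/t\geq 2$.
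Hence $a_z\geq 2/d$ for some $z$.
This $z$ is adjacent to $o$: otherwise \eqref{nonedge}, applied to $o$ and $z$, would express $z$ as a nonnegative combination of nonzero vertices with coefficient sum greater than $1$, and substituting this for $z$ would increase $\sum a_v$.
Let $f$ be the function \eqref{anti} of the edge $oz$.
It is linear and nonnegative on $V$, so
\[ f(y)-f(o)=\sum a_vf(v)\geq a_z\geq 2/d.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
For $x\in V$ let $P_x=\frac{d}{d+2}x+\frac{2}{d+2}P$, a subset of $P$ by convexity.
Given distinct $x,y\in V$, take $f$ from Lemma~\ref{l1}, say with $f(y)\geq f(x)+2/d$.
Then
\[ \max_{P_x}f\leq\frac{d\,f(x)+2}{d+2}\leq\frac{d\,f(y)}{d+2}\leq\min_{P_y}f. \]
As $f$ is not constant, $P_x$ and $P_y$ do not overlap.
Therefore $\card{V}\bigl(\frac{2}{d+2}\bigr)^d\vol(P)\leq\vol(P)$.
\end{proof}

\section{Concluding remarks}

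\subsection{Relation to earlier proofs}\label{s41}
The plan of first separating the vertices and then packing is that of \cite{Sw}.
So are the constant $2/d$, the use of \eqref{nonedge}, and the idea of taking the largest of $d$ coefficients; Lemma~\ref{l1} is an affine counterpart of \cite[Lemma~2]{Sw}.
What differs is its proof.
The maximal representation supplies both the bound of $d$ terms and the one edge that is needed, and the factor $2$ comes from choosing the nearer end of the segment $xy$.
No facets or distance estimates are required.

The packing step, which replaces the Brunn--Minkowski inequality, is the argument of Danzer and Gr\"unbaum \cite{DG} with a smaller ratio.
The link between separated points of a convex body and packings of its homothets is well known; see for example L\'angi \cite{Langi}.

\subsection{A smaller bound}\label{s42}
An example of Talata, analysed in \cite[Section~4.1]{Sw}, shows that for $d\geq4$ the constant in Lemma~\ref{l1} cannot be raised above $2/(d-1)$.
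To gain more, we pack sets that are not homothetic to $P$.
The subdivision by the order of the coefficients used below is the one behind the standard triangulation of the cube into $d!$ simplices.

\begin{proof}[Proof of Theorem~\ref{th2}]
For adjacent $x,z$ fix a function $f_{xz}$ as in \eqref{anti}, in such a way that $f_{zx}=1-f_{xz}$.
For $x\in V$ put $Q_x=\conv(V\setminus\{x\})$ and
\[ R_x=\{p\in P\setminus Q_x: f_{xz}(p)<1/2\text{ for all $z$ adjacent to $x$}\}. \]
These sets are pairwise disjoint.
For adjacent $x,y$ this follows from $f_{xy}+f_{yx}=1$.
For nonadjacent $x,y$, write any $p\in P$ as a convex combination of $V$, and use \eqref{nonedge} to trade the largest possible multiple of $(1-t)x+ty$ for other vertices.
This eliminates $x$ or $y$, so $p\in Q_x\cup Q_y$.
It remains to show that $\vol(R_x)\geq\vol(P)/(2\cdot d!)$, and we may take $x=o$.

Call a $(d-1)$-dimensional face of $Q_o$ \emph{visible} if some linear function $\ell$ equals $1$ on it and is at least $1$ on $Q_o$.
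(If $Q_o$ has dimension $d-1$, it is its own visible face.)
A ray from $o$ through another point of $P$ meets $Q_o$, and its first point in $Q_o$ is its only point on a visible face.
Hence, if we triangulate the visible faces without new vertices, the cones from $o$ over the resulting simplices cover $P$ and do not overlap.
If $z_1,\dots,z_d$ are the vertices of such a simplex, then each $z_i$ is adjacent to $o$ by \eqref{nonedge}, since $\ell<1$ on the open segment $oz_i$.

Split each of these cones into $d!$ pieces according to the order of the coefficients.
After relabelling, a piece has the form
\[ C=\Bigl\{\sum_{i=1}^d a_iz_i: a_1\geq\dots\geq a_d\geq0\Bigr\}. \]
It is generated by the basis $w_k=z_1+\dots+z_k$, $1\leq k\leq d$.
The linear map $T$ given by $Tw_k=w_k/\max\{k,2\}$ maps $C$ onto itself and has determinant $1/(2\cdot d!)$.

Let $p=\sum a_iz_i=\sum c_kw_k$ lie in $C\cap\inter P$, so that $c_k\geq0$ and $\sum c_k=a_1$.
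Since $\ell(w_k)=k$, we have
\[ \ell(Tp)\leq\sum c_k=a_1\leq f_{oz_1}(p)<1. \]
Thus $Tp$ lies in $\conv\{o,z_1,\dots,z_d\}\subseteq P$ but not in $Q_o$.
Moreover, each $f_{oz}$ is linear and nonnegative at every $w_k$, so $f_{oz}(Tp)\leq f_{oz}(p)/2<1/2$.
Therefore $T(C\cap\inter P)\subseteq C\cap R_o$, which gives $\vol(C\cap R_o)\geq\vol(C\cap P)/(2\cdot d!)$.
Summing over all pieces $C$ completes the proof.
\end{proof}

The $d$ numbers $2,2,3,\dots,d$ have product $2\cdot d!$ and mean $\frac{d+1}{2}+\frac1d\leq\frac d2+1$.
So $2\cdot d!\leq(\frac d2+1)^d$, with equality only for $d=2$, and by Stirling's formula the ratio of the two bounds is $(2/e+o(1))^d$.
By the proof of Theorem~\ref{th3}, the smaller bound also holds for subequilateral polytopes.
It is still superexponential, and does not settle the conjecture \cite[Section~3.3]{Survey} that a bound of the form $c^d$ exists.

\end{document}
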